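\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\allowdisplaybreaks

\begin{document}
\title[Global regularity without symmetry for gCLM]{Global regularity without symmetry for the hyper-convective generalized Constantin--Lax--Majda equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the generalized Constantin--Lax--Majda equation on the real line with transport parameter $a$. For $a\ge1.55$, we prove that every smooth, rapidly decaying initial vorticity with locally finitely many sign changes produces a global smooth solution. No symmetry, sign, or smallness condition is imposed. Such data are known to blow up for $a$ just below $3/2$, so the critical transport strength for this class lies between $1.5$ and $1.55$. For every $a>1$ and arbitrary Schwartz data, we also show that a singularity requires the primitive of the vorticity to become unbounded. The proofs rest on a minimum principle for this primitive, a nearly optimal quadratic inequality, and a one-sided bound of Schwarzian type for the flow.
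\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the generalized Constantin--Lax--Majda (gCLM) equation
\begin{equation}\label{eq:model}
\omega_t+au\omega_x=u_x\omega,\qquad u_x=H\omega,\qquad u(0,t)=0,
\end{equation}
on the real line, where
\[
Hg(x)=\frac1\pi\operatorname{p.v.}\int_\R\frac{g(s)}{x-s}\dd s .
\]
It is a one-dimensional model of the vorticity equation for three-dimensional Euler flow, and $a$ weighs transport against vortex stretching. The cases $a=0$ and $a=1$ are due to Constantin, Lax, and Majda \cite{CLM} and to De Gregorio \cite{DG}. The full family is due to Okamoto, Sakajo, and Wunsch \cite{OSW}.

Weak transport does not prevent singularities. Blowup from smooth data was proved by Castro and C\'ordoba for $a<0$ \cite{CC}, by Elgindi and Jeong for small $|a|$ \cite{EJ}, and by Chen, Hou, and Huang for $a=1$ \cite{CHH}. Huang, Qin, Wang, and Wei constructed self-similar profiles for all $a\le1$ \cite{HQWW}, and Huang and Li realized them from smooth compactly supported data \cite{HL}. On the circle, global regularity has been obtained near equilibria \cite{JSS,LLR,Chen21} and under sign conditions \cite{LLR,Chen25,HQSper}.

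Whether strong transport suppresses all singularities on the line is a more delicate question. The computations of Lushnikov, Silantyev, and Siegel suggested global existence for $a\gtrsim1.3$ \cite{LSS}. Hou, Qin, and Song \cite{HQS} then proved two results, which are the closest to ours.
\begin{itemize}
\item[(A)] For every $a<3/2$ sufficiently close to $3/2$, there is an odd $\omega_0\in C_c^\infty(\R)$, nonpositive on $(0,\infty)$, whose solution blows up in finite time \cite[Theorem 1.1 and Section 4.3]{HQS}.
\item[(B)] For $a\ge2$, the solution is global if $\omega_0\in C_c^\infty(\R)$ is odd, nonpositive on $(0,\infty)$, and satisfies $H\omega_0\le0$ at every zero between the origin and the right end of its support \cite[Theorem 1.3]{HQS}.
\end{itemize}
They ask whether a critical transport strength separates blowup from global evolution for smooth data on the line. The hypotheses in (B) leave a single, fixed point at which a singularity could form. For general data there may be many such points, all moving and interacting, and the moments used in \cite{HQS} no longer have a sign.

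We prove global regularity in this general setting, for the following class.

\begin{definition}[Admissible data]
Let $\omega_0$ be a real Schwartz function. A point $z$ is an \emph{oscillation point} if $\omega_0$ takes both signs in $(z,z+\delta)$ for every $\delta>0$. We call $\omega_0$ \emph{admissible} if $H\omega_0(z)\le0$ at each oscillation point.
\end{definition}

The condition is vacuous when the sign changes of $\omega_0$ are locally finite. Hence all real-analytic Schwartz data are admissible, and so are all data in $C_c^\infty(\R)$ with finitely many sign changes. So are the data whose zeros are simple, which form a residual subset of Schwartz space.

\begin{theorem}[Global regularity]\label{thm:main}
Let $a\ge1.55$. For every admissible $\omega_0$, the solution of \eqref{eq:model} is smooth for all $t\ge0$.
\end{theorem}

This removes the symmetry, the sign condition, and the condition at interior zeros from (B), and lowers the parameter from $2$ to within $0.05$ of the blowup range. The data in (A) are admissible, so we obtain the following answer to the question above.

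\begin{corollary}[Critical transport strength]
Let $a_c$ be the supremum of the parameters $a$ for which some admissible datum blows up in finite time. Then $1.5\le a_c\le1.55$.
\end{corollary}

Our second result holds for all data in the whole hyper-convective range $a>1$.

\begin{theorem}[Continuation criterion]\label{thm:criterion}
Let $a>1$, and let $\omega_0$ be any real Schwartz function. If the lifespan $T$ of the solution is finite, then
\[
\sup_{t<T}\ \sup_{x\in\R}\int_{-\infty}^x\omega(s,t)\dd s=+\infty .
\]
\end{theorem}

Thus, for $a>1$, vorticity cannot blow up by concentrating a bounded mass. Since $\int\omega\dd x$ is conserved, all Schwartz data of one sign are global for $a>1$.

Two points remain open. We do not decide whether $a_c=3/2$, and Theorem~\ref{thm:main} does not cover data having an oscillation point with $H\omega_0(z)>0$.

The proof compares two growth rates along an expanding trajectory. If the vorticity there has been amplified by a factor $A$, then lengths have been stretched by $A^a$, and slopes have been multiplied by $A^{1-a}$. We first show that the primitive of $\omega$ is bounded below, and that it is at most $CA^\mu$ at a point where it dominates its values on the right. Here $\mu<a-1$ when $a\ge1.55$. A concavity property of the flow then shows that this growth is too slow to compensate for the decay of the slope. Because the first estimate assumes no upper bound on the left, the possible singular points can be treated in turn from right to left.

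Several ingredients come from earlier work. The positivity of the force in the equation for $u_x$ goes back to Bauer, Kolev, and Preston \cite{BKP}. We take its square representation, the convexity of $A^{-1/2}$ in time, and the barrier at nonzero labels from \cite[Section 5.3]{HQS}. Mellin symbols were used for \eqref{eq:model} in \cite{Chen25,HQS}. Controlling distortion by a sign condition on the Schwarzian derivative is a classical idea in one-dimensional dynamics \cite{MS}.

Section~\ref{sec:flow} collects the identities for the force and locates the possible singularities. Section~\ref{sec:primitive} proves the minimum principle and the growth bound for the primitive. Section~\ref{sec:concavity} establishes the concavity inequalities and their consequences. Section~\ref{sec:global} proves the two theorems. Appendix~\ref{app} contains the quadratic inequality that determines the number $1.55$.

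\section{The force and the Lagrangian flow}\label{sec:flow}

This section reduces the problem to the neighborhoods of certain zeros of $\omega_0$. Throughout, $a>1$, and we write
\[
p=u_x,\qquad D_t=\partial_t+au\partial_x,\qquad \widehat g(\xi)=\int_\R g(x)e^{-\ii\xi x}\dd x .
\]

\subsection{Local theory and the force}

\begin{lemma}[Local solutions]\label{lem:local}
Every real Schwartz datum has a unique maximal solution $\omega\in C^1([0,T);\mathcal S(\R))$. If $T<\infty$, then $\omega$ is unbounded on $\R\times[0,T)$.
\end{lemma}
\begin{proof}
This standard result is proved in \cite[Lemma 5.1]{HQS} for odd compactly supported data. The $H^k$ estimates there, and the logarithmic inequality that gives continuation, use neither assumption. Compact support enters only in the $L^2$ estimate for the difference of two solutions. In its place we use
\[
\|(u_1-u_2)\partial_x\omega_2\|_2\le\|\omega_1-\omega_2\|_2\,\big\||x|^{1/2}\partial_x\omega_2\big\|_2 .
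\]
Since $|u|\le|x|\|p\|_\infty$, the norms $\|\langle x\rangle^j\omega\|_{H^k}$ obey linear Gronwall inequalities whose coefficients are controlled by $\|\omega\|_{H^{k+1}}$.
\end{proof}

For a fixed point $x$, introduce the difference quotients
\begin{equation}\label{eq:quotients}
w(y)=\frac1y\int_x^{x+y}p\dd s,\qquad f(y)=\frac1y\int_x^{x+y}\omega\dd s .
\end{equation}

\begin{lemma}[The force]\label{lem:force}
There are nonnegative functions $F$ and $E$ such that
\begin{gather}
D_tp=\tfrac12(p^2-\omega^2)-aF,\label{eq:strain}\\
F_{xx}=6E-\tfrac12(p_x^2+\omega_x^2),\qquad F_x^2\le4EF.\label{eq:Fxx}
\end{gather}
Moreover, for both $g=w$ and $g=f$,
\begin{equation}\label{eq:dirichlet}
F(x)=\frac1{2\pi^2}\iint_{\R^2}\Big(\frac{g(y)-g(y')}{y-y'}\Big)^2\dd y\dd y'.
\end{equation}
\end{lemma}
\begin{proof}
Apply $H$ to \eqref{eq:model} and use $2H(\omega H\omega)=(H\omega)^2-\omega^2$. This gives \eqref{eq:strain} with
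\[
F=H(u\omega_x)-uH\omega_x=-\frac1\pi\int_\R w(y)\omega_x(x+y)\dd y .
\]
For $\xi>0$ put
\[
G(\xi)=\frac1\pi\int_\xi^\infty\widehat\omega(k)e^{\ii kx}\frac{\dd k}k,\qquad
K(\xi)=\int_\xi^\infty G,\qquad K_1(\xi)=\int_\xi^\infty K .
\]
The function $G$ decays rapidly and has at most a logarithmic singularity at zero. Since $f(y)=\int_0^1\omega(x+sy)\dd s$, we have $\widehat f=\pi G$ for $\xi>0$, and likewise $\widehat w=-\ii\pi G$. The transform of $\omega_x(x+\cdot)$ is $-\ii\pi\xi^2G'$. Plancherel's theorem gives
\[
F=-\operatorname{Re}\int_0^\infty\xi^2\overline GG'\dd\xi=\int_0^\infty\xi|G|^2\dd\xi ,
\]
and \eqref{eq:dirichlet} is the usual formula for the $\dot H^{1/2}$ norm.

Set $E=\int_0^\infty\xi|K|^2\dd\xi$. The defining integrals give $G_x=\ii(\xi G+K)$ and $K_x=\ii(\xi K+2K_1)$. Therefore
\[
F_x=-2\operatorname{Im}\int_0^\infty\xi\overline GK\dd\xi,\qquad
F_{xx}=2E-4\operatorname{Re}\int_0^\infty\xi\overline GK_1\dd\xi .
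\]
The first formula yields $F_x^2\le4EF$. After integration by parts, the real part of the last integral is $\frac12|K_1(0)|^2-E$. Finally, $2K_1(0)=p_x-\ii\omega_x$.
\end{proof}

\subsection{Singular labels}

From now on we suppose that the lifespan $T$ is finite. Let $\eta$ be the flow of $au$, and define
\[
J=\eta_\alpha,\qquad A=J^{1/a},\qquad \rho=A^{-1/2}.
\]
For a function $g$ of $(x,t)$, we write $g(t,\alpha)$ for its value on the trajectory with label $\alpha$. Then $A_t=pA$ and $\omega(t,\alpha)=\omega_0(\alpha)A$. By \eqref{eq:strain},
\begin{equation}\label{eq:convex}
\rho_t=-\tfrac12p\rho,\qquad \rho_{tt}=\big(\tfrac14\omega^2+\tfrac a2F\big)\rho\ge0 .
\end{equation}
We call a label $z$ \emph{singular} if $p(t,z)\ge2/(T-t)$ for all $t\in[0,T)$.

\begin{lemma}[Consequences of convexity]\label{lem:convex}
The following hold along each trajectory.
\begin{enumerate}
\item[(i)] If $p(t)>0$, then $p>0$ on $[0,t]$, and at time $t$ we have $A\ge1$, $p\le p(0)A$, and $\int_0^tA\dd s\le2A/p$. Moreover,
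\begin{equation}\label{eq:payment}
\int_0^t\Big(\frac p2+\frac{aF}p\Big)\dd s\le\log A(t)+\log\frac{p(0)}{p(t)} .
\end{equation}
\item[(ii)] If $0<\theta<2$ and $p(t_1)\le\theta/(T-t_1)$, then for $t_1<t<T$ we have $p(t)<\theta/(T-t)$ and $A(t)\le(1-\theta/2)^{-2}A(t_1)$.
\item[(iii)] If $z$ is singular, then $\omega_0(z)=0$ and $H\omega_0(z)>0$.
\end{enumerate}
In particular, $A$ is bounded uniformly in time near every nonsingular label, and $A\le4$ for all large $|\alpha|$.
\end{lemma}
\begin{proof}
In (i), convexity gives $\rho_t(0)\le\rho_t(s)\le\rho_t(t)<0$ for $s\le t$. Hence $\rho\le1$ and $p\rho\le p(0)$. It also gives $\rho(s)\ge\rho(t)(1+\frac12p(t)(t-s))$, which bounds $\int_0^tA$. Inequality \eqref{eq:payment} follows from $p/2+aF/p\le p-D_t\log p$.

In (ii), the function $\theta/(T-t)$ is a strict supersolution of $p'=p^2/2$. The bound for $A$ holds because $\rho$ lies above its tangent line at $t_1$.

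In (iii), we have $p(0)\ge2/T$ and $\rho\le(T-t)/T$. The quantity $\rho_t^2+\omega_0(z)^2/(4\rho^2)$ has derivative $aF\rho\rho_t\le0$, so $\omega_0(z)=0$.

The last assertion follows from (ii), continuity in the label, and the decay of $H\omega_0$.
\end{proof}

\section{The primitive of the vorticity}\label{sec:primitive}

The size of a possible singularity will be measured by
\[
\Psi(x,t)=\|\omega_0\|_{L^1}+\int_{-\infty}^x\omega(s,t)\dd s .
\]
We show that $\Psi$ stays nonnegative. This takes the place of a sign condition on $\omega$, and it bounds the growth of $\Psi$ in terms of the force.

For a fixed point $x$ and $r,\tau>0$, define
\[
\psi_\pm(r)=\Psi(x)-\Psi(x\pm r),\qquad P_\pm(\tau)=\tau\int_0^\infty e^{-\tau r}\psi_\pm(r)\dd r .
\]

\begin{lemma}[Minimum principle]\label{lem:minimum}
The limits $\Psi(\pm\infty,t)$ are independent of time, $\Psi\ge0$, and
\begin{equation}\label{eq:Psi}
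D_t\Psi=(1+a)\Gamma,\qquad \Gamma(x)=\frac1\pi\int_0^\infty P_-(\tau)P_+(\tau)\dd\tau .
\end{equation}
\end{lemma}
\begin{proof}
Integrating $\omega_t+a(u\omega)_x=(1+a)\omega H\omega$ gives \eqref{eq:Psi} with $\Gamma=\int_{-\infty}^x\omega H\omega$. This vanishes at $x=\pm\infty$. By antisymmetry of the Hilbert kernel, only pairs of points on opposite sides of $x$ contribute, so
\[
\Gamma=\frac1\pi\int_0^\infty\!\!\int_0^\infty\frac{\psi_-'(r)\psi_+'(s)}{r+s}\dd r\dd s .
\]
Writing $(r+s)^{-1}=\int_0^\infty e^{-\tau(r+s)}\dd\tau$ gives the stated formula.

The initial values of $\Psi$ and its limits at infinity are nonnegative. A negative infimum would therefore be attained. At a point of global minimum, $P_\pm\le0$, so $\Psi_t=(1+a)\Gamma\ge0$. Hence the infimum cannot become negative.
\end{proof}

The next estimate needs an upper bound for $\Psi$ on one side only.

\begin{proposition}[One-sided growth estimate]\label{prop:growth}
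If $\Psi(y)\le\Psi(x)$ for all $y>x$, then
\begin{equation}\label{eq:growth}
\Gamma(x)\le c_*\Psi(x)\sqrt{F(x)},\qquad c_*=0.379 .
\end{equation}
\end{proposition}
\begin{proof}
Put $\bar\psi=(\psi_++\psi_-)/2$ and $\psi=\max\{\bar\psi,0\}$. By Lemma~\ref{lem:minimum}, $0\le\psi\le\Psi(x)$. Also $\psi(r)=O(r^2)$ at zero. Let $P$ be the transform of $\psi$, defined in the same way as $P_\pm$.

The hypothesis gives $P_+\ge0$. If $P_-<0$, then $P_-P_+\le0$. Otherwise $P_-P_+\le\frac14(P_-+P_+)^2\le P^2$. In either case $P_-P_+\le P^2$, and so
\begin{equation}\label{eq:H}
\Gamma\le\mathcal H(\psi):=\frac2\pi\int_0^\infty\!\!\int_0^\infty\frac{\psi(r)\psi(s)}{(r+s)^3}\dd r\dd s .
\end{equation}

The odd part of the function $f$ in \eqref{eq:quotients} is $-\bar\psi(r)/r$ for $r>0$. Even and odd parts are orthogonal in \eqref{eq:dirichlet}. Keeping the odd part and folding the integral onto the first quadrant gives $F\ge\mathcal D(\bar\psi)$, where
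\begin{equation}\label{eq:D}
\pi^2\mathcal D(\psi):=\int_0^\infty\!\!\int_0^\infty\Big(\frac{\psi(r)}r-\frac{\psi(s)}s\Big)^2\frac{4rs\dd r\dd s}{(r^2-s^2)^2}+4\int_0^\infty\frac{\psi(r)^2}{r^3}\dd r .
\end{equation}
Taking positive parts does not increase $\mathcal D$, so $F\ge\mathcal D(\psi)$. If $\Psi(x)=0$, then $\psi=0$ and we are done. Otherwise, apply Lemma~\ref{lem:hankel} to $\psi/\Psi(x)$.
\end{proof}

We now define the growth exponent
\begin{equation}\label{eq:mu}
\mu_a=\frac{c_*(1+a)}{\sqrt{2a}} .
\end{equation}
The function $(a-1)\sqrt{2a}/(a+1)$ is increasing for $a>1$, and it exceeds $0.3797$ at $a=1.55$. Therefore
\begin{equation}\label{eq:subcritical}
\mu_a<a-1\qquad\text{for all }a\ge1.55 .
\end{equation}
For comparison, the exact solution at $a=3/2$ in \cite{HQS} has profile $-x\sqrt{1-x^2}$ on $[-1,1]$. At the origin its primitive is $1/3$, while $\Gamma=1/30$ and $F=1/12$. The corresponding ratio is $\sqrt3/5=0.346\ldots$, and using it in \eqref{eq:mu} gives exactly $a-1$ at $a=3/2$.

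\begin{corollary}\label{cor:growth}
Let $\alpha$ be a label and $M>0$. Suppose that $\Psi(t,\beta)\le\max\{M,\Psi(t,\alpha)\}$ for all $\beta>\alpha$ and $t<T$. Then
\[
\Psi(t,\alpha)\le CA(t,\alpha)^{\mu_a}\qquad\text{whenever}\quad p(t,\alpha)\ge\frac1{2(T-t)},
\]
where $C$ depends only on $a$, $M$, $T$, and $\omega_0$.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:growth} applies whenever $\Psi(t,\alpha)>M$. Along the trajectory, up to the time in question, we have $p>0$ and
\[
\frac{\mathrm d}{\mathrm dt}\log\max\{M,\Psi\}\le\mu_a\sqrt{2aF}\le\mu_a\Big(\frac p2+\frac{aF}p\Big).
\]
Integrate, and use \eqref{eq:payment} with $p(t)\ge1/(2T)$.
\end{proof}

\section{Concavity in the expanding region}\label{sec:concavity}

To turn the bound on $\Psi$ into a bound on $\omega$, we must limit the variation of $A$ between nearby labels. We first derive two differential inequalities in space, valid wherever the strain dominates the vorticity. We then extract their consequences on an interval.

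\subsection{Two one-sided inequalities}

Regard $A$ as a function of $x$, and set $\nu=\partial_x\log A$.

\begin{lemma}[Concavity]\label{lem:concavity}
There are $\varepsilon_0=\varepsilon_0(a)>0$ and $C=C(a,\omega_0)$ with the following property. At every point where $p>0$ and $|\omega|\le\varepsilon_0p$,
\begin{equation}\label{eq:concavity}
p_{xx}-\nu p_x+\tfrac16\nu^2p\le Ce^2p,\qquad \nu_x+\tfrac{a-1}2\nu^2\le Ce^2,\qquad\text{where } e=\frac{A^{1-a}}p .
\end{equation}
\end{lemma}
\begin{proof}
Put $X=p_{xx}-\nu p_x+\frac16\nu^2p$ and $\mathcal T=D_t+(2a-1)p$. We have
\[
D_t\nu=p_x-ap\nu,\qquad D_tp_x=(1-a)pp_x-\omega\omega_x-aF_x .
\]
Together with \eqref{eq:strain} and \eqref{eq:Fxx}, these give
\begin{align*}
\mathcal Tp_{xx}&=(1-\tfrac a2)(p_x^2-\omega_x^2)-\omega\omega_{xx}-6aE,\\
\mathcal T(\nu p_x)&=p_x^2-\nu\omega\omega_x-a\nu F_x,\\
\mathcal T(\nu^2p)&=2\nu pp_x-\tfrac12\nu^2(p^2+\omega^2)-a\nu^2F .
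\end{align*}
The nonlocal terms in $\mathcal TX$ add up to $-a(6E-\nu F_x+\frac16\nu^2F)$. This is nonpositive because $F_x^2\le4EF$. Since also $\frac13\nu pp_x-\frac1{12}\nu^2p^2\le\frac13p_x^2$ and $a>1$, we obtain
\begin{equation}\label{eq:X}
\mathcal TX\le-\tfrac16p_x^2+(\tfrac a2-1)\omega_x^2-\omega\omega_{xx}+\nu\omega\omega_x .
\end{equation}

Follow the trajectory that ends at the given point. By Lemma~\ref{lem:convex}(i), $p>0$ along it. Write $m=\omega_0(\alpha)$, and use $\sigma=\int_0^tA\dd s$ as the time variable. Define
\[
n=\partial_\alpha\log A=J\nu,\qquad S=n_\alpha-\tfrac{a+1}2n^2=J^2\big(\nu_x+\tfrac{a-1}2\nu^2\big),\qquad Y=-\frac{J^2}AX .
\]
Up to a multiple of $n^2$, the quantity $aS$ is the Schwarzian derivative of $\eta$. Initially $n=S=0$ and $Y=-\partial_x^2H\omega_0(\alpha)$. Differentiating $n_t=Jp_x$ in the label gives $S_t=J^2(p_{xx}-\nu p_x)$. Hence
\begin{equation}\label{eq:S}
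n_\sigma=\frac JAp_x,\qquad S_\sigma=-Y-\frac{n^2p}{6A}.
\end{equation}
Differentiating $\omega=mA$ gives
\[
\frac JA\omega_x=m'+mn,\qquad \frac{J^2}A\omega_{xx}=m''+(2-a)m'n+mn_\alpha+(1-a)mn^2 .
\]
Multiplying \eqref{eq:X} by $-J^2/A^2$, we therefore find
\[
Y_\sigma\ge\tfrac16n_\sigma^2+m^2S-C_0-C_1m^2n^2,
\]
where $C_0=C_0(a,\omega_0)$ and $C_1=C_1(a)$.

Let $N(\sigma)=\int_0^\sigma n_\sigma^2$. Then $n^2\le\sigma N$, and $\sigma p/A\le2$ by Lemma~\ref{lem:convex}(i). Thus \eqref{eq:S} yields
\begin{equation}\label{eq:Sbounds}
-\int_0^\sigma Y-\tfrac13\sigma N\le S\le-\int_0^\sigma Y .
\end{equation}
With $C_2=C_1+\frac13$, it follows that
\[
q:=Y_\sigma+m^2\int_0^\sigma Y\ge\tfrac16n_\sigma^2-C_0-C_2m^2\sigma N .
\]
The left side is a harmonic oscillator applied to $\int_0^\sigma Y$, so
\[
Y(\sigma)=Y(0)\cos(m\sigma)+\int_0^\sigma\cos\big(m(\sigma-\sigma')\big)q(\sigma')\dd\sigma'.
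\]
At the final point $|m|\sigma\le2|\omega|/p\le2\varepsilon_0$, and $\sigma$ is smaller at earlier times. Choose $\varepsilon_0$ with $2\varepsilon_0\le1$ and $4C_2\varepsilon_0^2\le1/12$. Then the cosines lie in $[1/2,1]$, and along the whole trajectory
\[
Y\ge-|Y(0)|-C_0\sigma+\big(\tfrac1{12}-C_2m^2\sigma^2\big)N\ge-C(1+\sigma).
\]
By \eqref{eq:Sbounds}, $S\le C(1+\sigma)^2$. Finally, $1+\sigma\le CA/p$ by Lemma~\ref{lem:convex}(i). Since $J=A^a$, these two bounds give \eqref{eq:concavity}.
\end{proof}

\subsection{Distortion on an interval}

The next lemma involves no time dependence. Its last part says that a large distortion of $A$ makes the force large at the left endpoint.

\begin{lemma}[Distortion]\label{lem:distortion}
For $a>1$ and $0<\delta<1$, there are $\varepsilon>0$ and $C$, depending only on $a$ and $\delta$, with the following property. Let $A$ and $p$ be smooth positive functions on $[0,1]$ such that $\nu=A'/A$ satisfies
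\begin{equation}\label{eq:hyp}
p''-\nu p'+\tfrac16\nu^2p\le\varepsilon p,\qquad \nu'+\tfrac{a-1}2\nu^2\le\varepsilon .
\end{equation}
Set
\[
w(y)=\frac1y\int_0^yp,\qquad \mathcal F=\iint_{[0,1]^2}\Big(\frac{w(y)-w(y')}{y-y'}\Big)^2\dd y\dd y',\qquad
\Sigma=\log\int_0^1\frac{A(1)^a}{A(y)^a}\dd y .
\]
Then:
\begin{enumerate}
\item[(i)] $\min p\ge\frac34\min\{p(0),p(1)\}$ and $\max p\le C\min_{[1/4,3/4]}p$;
\item[(ii)] $p(1)-w(1)\le\delta p(1)+C\sqrt{\mathcal F}$;
\item[(iii)] $\Sigma\le C(1+\mathcal F/p(0)^2)$, and $\Sigma\le C$ if $A(1)\le A(0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first remove the error terms. Suppose that $B>0$ satisfies
\begin{equation}\label{eq:quasi}
B(y)\ge c\min\{B(y_1),B(y_2)\}\qquad(y_1\le y\le y_2),
\end{equation}
and that $g>0$ satisfies $(g'/B)'\le\varepsilon'g/B$. Let $\phi$ solve $(\phi'/B)'=\varepsilon'\phi/B$ with $\phi(0)=\phi(1)=1$. Then $0<\phi\le1$. The Green function of $-(\,\cdot\,'/B)'$ with pole at $y$ is at most $\min\{\int_0^yB,\int_y^1B\}$, which is at most $B(y)/c$ by \eqref{eq:quasi}. Hence $\phi\ge1-\varepsilon'/c$. Moreover,
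\[
\big(\phi^2(g/\phi)'/B\big)'=\phi(g'/B)'-g(\phi'/B)'\le0 .
\]
Thus $g/\phi$ is a concave function of $\zeta(y)=\int_0^yB\phi^{-2}$.

Apply this first with $B=1$ and $g=A^{(a-1)/2}$, for which $g''\le\frac{a-1}2\varepsilon g$. For small $\varepsilon$, we find that $A$ satisfies \eqref{eq:quasi}, and that $A\ge c\max A$ on $[1/8,7/8]$. Here and below, $c>0$ depends only on $a$. In particular, $\Sigma\le C$ if $A(1)\le A(0)$.

Apply it next with $B=A$ and $g=p$. For the resulting coordinate, $\zeta(y)/\zeta(1)$ lies in $[c,1-c]$ when $y\in[1/4,3/4]$, and $1-\zeta(y)/\zeta(1)\le(1-y)/c$. Concavity of $p/\phi$ gives (i), together with
\begin{equation}\label{eq:ends}
p\ge c\,p(0)\ \text{ on }[0,\tfrac12],\qquad p(y)\ge\Big(1-\frac{\varepsilon+1-y}c\Big)p(1).
\end{equation}

For (ii), suppose that $w(1)<(1-\delta)p(1)$. If $\varepsilon$ is small, \eqref{eq:ends} gives $p\ge(1-\delta/2)p(1)$ on an interval $[1-\delta',1]$, with $\delta'=\delta'(a,\delta)>0$. There $p>w(1)$, and hence $w\le w(1)$. It follows that $w'=(p-w)/y\ge\delta p(1)/2$ on this interval. Therefore $\mathcal F\ge(\delta\delta'p(1)/2)^2$, which proves (ii).

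It remains to prove the first bound in (iii). The Riccati inequality in \eqref{eq:hyp}, read backward from $y$, gives $\nu(y)\le C/y$. For $j\ge0$, call $I_j=[2^{-j-1},2^{-j}]$ \emph{steep} if $ay\nu(y)\ge1/2$ at some point of $I_j$. Since $\nu'\le\varepsilon$, we then have $c\le y\nu\le C$ throughout $I_{j+1}$.

Suppose that $I_j$ is steep. Dilate $I_{j+1}$ to $[1/2,1]$, and normalize $A$ to equal one at the right endpoint. The dilation only decreases $\varepsilon$. Now $A$, $1/A$, and $A'$ are bounded, and \eqref{eq:hyp} and \eqref{eq:ends} give
\[
(p'/A)'\le\big(\varepsilon-\tfrac16\nu^2\big)p/A\le-c\,p(0)\qquad\text{on }[\tfrac12,1].
\]
Let $\chi\ge0$ be a fixed smooth bump in the coordinate $\int A\dd y$, scaled to be supported inside this interval. The function $\Xi=(\chi'/A)'$ has integral zero. Its derivative involves only $A$ and $A'$, so $|\Xi'|\le C$. Let $\bar w$ be the mean of $w$ on the interval. Since $p-\bar w=(y(w-\bar w))'$, we obtain
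\[
c\,p(0)\le-\int p\,\Xi\dd y=\int y(w-\bar w)\Xi'\dd y\le C\|w-\bar w\|_{L^2(1/2,1)} .
\]
The integral defining $\mathcal F$ is invariant under dilation. Thus $I_{j+1}\times I_{j+1}$ contributes at least $c\,p(0)^2$ to it, and there are at most $C\mathcal F/p(0)^2$ steep intervals. Consequently,
\[
a\int_y^1\nu\le\tfrac12\log\frac1y+\frac{C\mathcal F}{p(0)^2}.
\]
Exponentiating and integrating in $y$ proves (iii).
\end{proof}

\section{Global regularity}\label{sec:global}

We first show that growth of $\Psi$ with an exponent below $a-1$ keeps the vorticity bounded on one side of a singular label. The two theorems then follow from a compactness argument and from a sweep through the labels.

\subsection{Bounded vorticity near a singular label}

Here $[z,\alpha]$ denotes the interval between $z$ and $\alpha$, in either order.

\begin{proposition}\label{prop:local}
Let $a>1$ and $0\le\mu<a-1$. Let $z$ be a singular label, and let $I_0$ be a nontrivial compact interval with endpoint $z$. Suppose that
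\begin{equation}\label{eq:assumption}
\min_{[z,\alpha]}\Psi(t,\cdot)\le C_0A(t,\alpha)^\mu\qquad\text{whenever }\alpha\in I_0\text{ and }p(t,\alpha)\ge\frac1{2(T-t)} .
\end{equation}
Then there is a nontrivial compact interval $I\subset I_0$ with endpoint $z$ such that $\omega(t,\alpha)$ is bounded on $[0,T)\times I$. If $\Psi$ is bounded in time at one endpoint of $I$, then $\int_{\eta(t,I)}|\omega|\dd x$ is also bounded on $[0,T)$.
\end{proposition}
\begin{proof}
Put $h(t)=p(t,z)$ and $L=\|\omega_0'\|_\infty$. Since $\omega_0(z)=0$, we have $|\omega|\le L|\alpha-z|A$. Fix
\[
\delta=\frac{a-1-\mu}{2a}
\]
in Lemma~\ref{lem:distortion}. For $\alpha\ne z$, define
\[
\ell=|\eta(t,\alpha)-\eta(t,z)|,\qquad \Sigma=\log\frac{|\alpha-z|J(t,\alpha)}\ell .
\]
Call a label \emph{active} at time $t$ if $p(t,\alpha)\ge1/(T-t)$. By Lemma~\ref{lem:convex}(ii), an active label was active at all earlier times. After a label ceases to be active, $A$ grows by at most a factor of four.

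We will choose $t_0$ close to $T$. We then take $I$ so short that, for $\alpha\in I$,
\[
|\alpha-z|A\le\tfrac12\ \text{ on }[0,t_0],\qquad p(t_0,\alpha)>\frac1{T-t_0},\qquad \Sigma(t_0)\le1 .
\]
All constants $C$ below are independent of $t_0$ and $I$. We assume, on a time interval starting at $t_0$, that
\begin{equation}\label{eq:bootstrap}
|\alpha-z|A\le1\ \text{ on }I,\qquad p\ge\frac1{2(T-t)}\ \text{ on }[z,\alpha]\text{ for each active }\alpha\in I,
\end{equation}
and we improve both bounds.

\emph{Step 1: the length of an active interval.}
Fix an active $\alpha\in I\setminus\{z\}$, and let $\mathcal I=\eta(t,[z,\alpha])$. Let $\chi\ge0$ be a fixed smooth bump, translated and dilated to be supported in the middle half $\mathcal I'$ of $\mathcal I$. Then $\int\chi p=\int\Psi\,(H\chi)_x$. We have $(H\chi)_x\le0$ outside $\mathcal I'$ and $|(H\chi)_x|\le C/\ell$ everywhere. Since $\Psi\ge0$, it follows that
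\begin{equation}\label{eq:length}
\ell\min_{\mathcal I'}p\le C\max_{\mathcal I}\Psi .
\end{equation}
By \eqref{eq:bootstrap}, $\ell\le C(T-t)\max_{\mathcal I}\Psi$. The oscillation of $\Psi$ on $\mathcal I$ is at most $L\ell$. If $T-t_0$ is small, then $\max_{\mathcal I}\Psi\le2\min_{\mathcal I}\Psi$. Hypothesis \eqref{eq:assumption} now gives
\begin{equation}\label{eq:ell}
\ell\le C(T-t)A(t,\beta)^\mu\qquad\text{for every }\beta\in[z,\alpha].
\end{equation}

\emph{Step 2: concavity.}
On $\mathcal I$ we have $|\omega|\le L\le\varepsilon_0p$ if $T-t_0$ is small, so Lemma~\ref{lem:concavity} applies. By \eqref{eq:ell} and $A\ge1$, its error term satisfies
\[
\ell e\le C(T-t)^2A^{\mu+1-a}\le C(T-t_0)^2 .
\]
Map $\mathcal I$ affinely onto $[0,1]$, sending $\eta(t,z)$ to zero. The inequalities \eqref{eq:concavity} are invariant under reflection, so \eqref{eq:hyp} holds when $T-t_0$ is small. The quantity $\Sigma$ in Lemma~\ref{lem:distortion} agrees with the present one, because $|\alpha-z|=\int_{\mathcal I}J^{-1}\dd x$. By \eqref{eq:dirichlet}, $\mathcal F\le2\pi^2F(t,z)$.

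Part (i) of that lemma gives $p\ge3/(4(T-t))$ on $[z,\alpha]$. This improves the second bound in \eqref{eq:bootstrap}.

\emph{Step 3: the distortion.}
Steps 1 and 2 apply to $\alpha$ at every time between $t_0$ and $t$. We have $\ell_t=a\ell\,w(1)$, where $w(1)$ is the mean of $p$ over $\mathcal I$. Hence part (ii) of Lemma~\ref{lem:distortion} gives
\[
\Sigma_t=a\big(p(t,\alpha)-w(1)\big)\le a\delta\,p(t,\alpha)+C\sqrt{F(t,z)} .
\]
By part (iii), there is a constant $C_*\ge1$ such that $\Sigma\ge C_*$ forces $F(t,z)/h^2$ to be so large that $C\sqrt{F(t,z)}\le a\delta F(t,z)/h$. Integrate from the last time at which $\Sigma\le C_*$. Using \eqref{eq:payment} at $z$, where $h\ge2/T$, we obtain
\[
\Sigma\le C+a\delta\log A(t,\alpha)+\delta\log A(t,z).
\]
If $A(t,z)\ge A(t,\alpha)$, part (iii) gives $\Sigma\le C$ directly. In either case $e^\Sigma\le CA(t,\alpha)^{2a\delta}$. Together with \eqref{eq:ell} and the choice of $\delta$, this yields
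\[
|\alpha-z|A=e^\Sigma\ell A^{1-a}\le C(T-t)A^{2a\delta+\mu+1-a}=C(T-t)
\]
for every active label. All labels in $I$ were active at $t_0$. Therefore every label in $I$ satisfies $|\alpha-z|A\le4C(T-t_0)$, which is at most $1/2$ for $t_0$ close to $T$.

Both bounds in \eqref{eq:bootstrap} have been strictly improved. Since the active set decreases in time, continuity extends them to $[t_0,T)$. In particular, $|\omega|\le L$ on $[0,T)\times I$.

\emph{Step 4: the mass.}
Let $\widetilde A(t,\alpha)$ equal $A(t,\alpha)$ while $\alpha$ is active, and keep it constant afterward. For $t\ge t_0$, set
\[
\mathcal M(t)=\int_I|\omega_0|\widetilde A^{1+a}\dd\alpha,\qquad\text{so that}\qquad\int_{\eta(t,I)}|\omega|\dd x\le4^{1+a}\mathcal M(t).
\]
Let $\mathcal I$ correspond to the active label in $I$ farthest from $z$. Only active labels contribute to $\mathcal M'$. By Lemma~\ref{lem:distortion}(i) and \eqref{eq:length},
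\[
\mathcal M'\le(1+a)L\,\ell\max_{\mathcal I}p\le C\max_{\mathcal I}\Psi .
\]
If $\Psi\le M$ at one endpoint of $I$, then $\max_{\mathcal I}\Psi\le M+4^{1+a}\mathcal M$. Gronwall's inequality bounds $\mathcal M$ on $[t_0,T)$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $T<\infty$ and that $\Psi$ is bounded. Then \eqref{eq:assumption} holds with $\mu=0$ on both sides of every singular label. By Proposition~\ref{prop:local} and Lemma~\ref{lem:convex}, the vorticity is bounded uniformly in time near every label, and also for large $|\alpha|$. By compactness it is bounded on $\R\times[0,T)$. This contradicts Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $T<\infty$. Call a label $\beta$ \emph{good} if the $L^\infty$ and $L^1$ norms of $\omega$ on $[\eta(t,\beta),\infty)$ are bounded on $[0,T)$. Since $\Psi(+\infty,t)$ is constant, $\Psi$ is bounded uniformly in time on the labels $[\beta,\infty)$ whenever $\beta$ is good.

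The two norms of $\omega$ are bounded on any set of labels on which $A$ is bounded. In particular, all large labels are good. If every label were good, then the bound $A\le4$ near $-\infty$ would make $\omega$ bounded, contrary to Lemma~\ref{lem:local}. Hence the infimum $z$ of the good labels is finite, and every label greater than $z$ is good. The label $z$ is singular, since otherwise $A$ would be bounded near it.

By Lemma~\ref{lem:convex}(iii), $H\omega_0(z)>0$. Admissibility therefore gives an interval $I_0=[z,z+\delta_0]$ on which $\omega_0$ has one sign. This sign is preserved along trajectories. Choose $M>0$ such that $\Psi\le M$ on the labels $[z+\delta_0,\infty)$. We claim that \eqref{eq:assumption} holds on $I_0$ with $\mu=\mu_a$.
\begin{itemize}
\item If $\omega_0\ge0$ on $I_0$, then $\Psi$ is nondecreasing there. Hence $\Psi\le M$ on $I_0$, and the claim follows because $A\ge1$ wherever $p>0$.
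\item If $\omega_0\le0$ on $I_0$, then $\Psi$ is nonincreasing there. Every $\alpha\in I_0$ satisfies the hypothesis of Corollary~\ref{cor:growth} with the same $M$, and the claim follows from that corollary.
\end{itemize}

By \eqref{eq:subcritical}, Proposition~\ref{prop:local} applies on the right of $z$. The right endpoint of the resulting interval is good, so both conclusions of the proposition hold. Thus $z$ is good, and $\Psi(t,z)$ is bounded.

It follows that \eqref{eq:assumption} holds on $[z-1,z]$ with $\mu=0$. A second application of Proposition~\ref{prop:local} bounds both norms of $\omega$ on an interval of labels $[z-\delta_1,z]$ with $\delta_1>0$. Hence $z-\delta_1$ is good, which contradicts the definition of $z$.
\end{proof}

\appendix
\section{The quadratic inequality}\label{app}

This appendix proves the inequality used in Proposition~\ref{prop:growth}. We compare both quadratic forms with local expressions in $\psi$ and one of its averages. The resulting variational problem is then estimated by adding explicit total derivatives. All finite decimals below are exact.

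\begin{lemma}\label{lem:hankel}
Let $\psi:(0,\infty)\to[0,1]$ be Lipschitz, with $\psi(r)=O(r^2)$ at zero. The forms in \eqref{eq:H} and \eqref{eq:D} satisfy
\[
\mathcal H(\psi)\le0.379\sqrt{\mathcal D(\psi)} .
\]
\end{lemma}
\begin{proof}
Let $\psi_\gamma(k)$ be the Fourier transform of $r^{-\gamma}\psi(r)$ in the variable $s=\log r$. In this variable, $\mathcal H$ has the convolution kernel $\frac1{4\pi}\cosh^{-3}(s/2)$. Its transform is a beta integral, equal to $(\frac14+k^2)/\cosh\pi k$. The double integral in $\mathcal D$ has the kernel $\sinh^{-2}s=4\sum_{j\ge1}je^{-2j|s|}$. Therefore
\[
\mathcal H=\int_\R\frac{\frac14+k^2}{\cosh\pi k}|\psi_{1/2}|^2\frac{\dd k}{2\pi},\qquad
\mathcal D=\frac4{\pi^2}\int_\R\Big(1+\sum_{j\ge1}\frac{2k^2}{k^2+4j^2}\Big)|\psi_1|^2\frac{\dd k}{2\pi}.
\]

We bound the two symbols by rational functions. Taylor's series gives
\[
1.005\cosh\pi k-(1+4k^2)(1+k^2)\ge0.005-0.05k^2+1.3k^6>0 .
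\]
Hence the first symbol is at most $1.005/(4(1+k^2))$. For the second, $(k^2+\frac94)/(k^2+4j^2)\ge9/(16j^2)$ and $\frac98\sum j^{-2}>1.8$. Thus
\[
1+\sum_{j\ge1}\frac{2k^2}{k^2+4j^2}\ge1+\frac{1.8k^2}{k^2+\frac94}=2.8-\frac{16.2}{4(k^2+\frac94)} .
\]

Define the average
\[
Q(r)=\frac1{2\sqrt r}\int_0^r\frac{\psi(r')}{\sqrt{r'}}\dd r',\qquad\text{so that}\qquad rQ'=\tfrac12(\psi-Q).
\]
Then $0\le Q\le1$ and $Q=O(r^2)$ at zero. The transform of $r^{-\gamma}Q$ is $\psi_\gamma/(2\gamma+1+2\ii k)$. It follows that $\mathcal H\le1.005\,\mathcal H_1$ and $\mathcal D\ge4\mathcal D_1/\pi^2$, where
\[
\mathcal H_1=\int_0^\infty\frac{Q^2}{r^2}\dd r,\qquad \mathcal D_1=\int_0^\infty\frac{2.8\psi^2-16.2Q^2}{r^3}\dd r\ge0 .
\]
We will prove that
\begin{equation}\label{eq:claim}
\mathcal H_1-\mathcal D_1\le0.0144 .
\end{equation}
Applied to $\psi(\lambda r)$, this gives $\lambda\mathcal H_1\le\lambda^2\mathcal D_1+0.0144$ for every $\lambda>0$. Hence $\mathcal H_1\le0.24\sqrt{\mathcal D_1}$. The lemma follows, since $1.005\cdot0.12\pi<0.379$.

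To prove \eqref{eq:claim}, write
\[
\mathcal H_1-\mathcal D_1=\int_0^\infty\mathcal L\,\frac{\dd r}r,\qquad \mathcal L=r^{-2}\big[(r+16.2)Q^2-2.8\psi^2\big],
\]
and put $Q_0=Q(12)$.

On $(0,12)$, let $\kappa=26.8-13r/30$ and $V=r^{-2}\kappa Q^2$. Then
\begin{align*}
r^2(\mathcal L+rV')&=(r+16.2-3\kappa+r\kappa')Q^2+\kappa Q\psi-2.8\psi^2\\
&\le\Big(r+16.2-3\kappa+r\kappa'+\frac{\kappa^2}{11.2}\Big)Q^2 .
\end{align*}
The last coefficient is convex in $r$. Its values at the endpoints are $-64.2+26.8^2/11.2$ and $-41.8+21.6^2/11.2$, and both are negative. Therefore
\begin{equation}\label{eq:inner}
\int_0^{12}\mathcal L\,\frac{\dd r}r\le-V(12)=-\frac{21.6Q_0^2}{144}.
\end{equation}

On $(12,\infty)$, let $d=1-\psi\ge0$ and
\[
V=r^{-2}\big[(r/2+5.4)Q^2+(r/3+2.16)Q\big].
\]
Direct differentiation gives
\[
r^2(\mathcal L+rV')=\frac r6-1.72+d\Big(4.52-\frac r6-\Big(\frac r2+5.4\Big)Q\Big)-2.8d^2 .
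\]
Since $\psi\ge0$, we have $Q\ge Q_0\sqrt{12/r}$. Hence $(r/2+5.4)Q\ge2\sqrt{32.4}\,Q_0\ge11Q_0$, and the terms containing $d$ add up to at most $(2.52-11Q_0)_+^2/11.2$. Integration yields
\begin{equation}\label{eq:outer}
144\int_{12}^\infty\mathcal L\,\frac{\dd r}r\le11.4Q_0^2+6.16Q_0+1.14+\frac{(2.52-11Q_0)_+^2}{22.4}.
\end{equation}

Adding \eqref{eq:inner} and \eqref{eq:outer}, we obtain
\[
144(\mathcal H_1-\mathcal D_1)\le1.14+6.16Q_0-10.2Q_0^2+\frac{(2.52-11Q_0)_+^2}{22.4}.
\]
The right side is concave in $Q_0$, because $121/22.4<10.2$. Its derivative vanishes at $Q_0=6.16/20.4$, where the last term is zero. Its maximum is therefore $1.14+6.16^2/40.8<2.071$. Since $144\cdot0.0144=2.0736$, this proves \eqref{eq:claim}.
\end{proof}

\end{document}
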